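\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tail}{Tail}
\allowdisplaybreaks

\begin{document}

\title[Harnack inequalities without a gap condition]{Nonsymmetric nonlocal operators of variable order: Harnack inequalities without a gap condition}
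\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlocal operator, variable order, nonsymmetry, Harnack inequality, jump process}
\subjclass[2020]{47G20, 35B65, 31B05, 60J76, 35R09}

\begin{abstract}
We prove elliptic and parabolic Harnack inequalities for integro-differential operators in nondivergence form whose jumping kernels are measurable, nonsymmetric, and lie between $|x-y|^{-d-\alpha}$ and $|x-y|^{-d-\beta}$, for arbitrary $0<\alpha<\beta<2$. Bass and Kassmann obtained the elliptic inequality for $\beta-\alpha<1$, and Bass recorded the case of a larger gap as an open problem in 2004. We also determine, in dimensions $d\ge2$, exactly which lower bounds on the kernel guarantee a Harnack inequality. The answer is an integral test of Keller--Osserman type.
\end{abstract}

\maketitle

\section{Introduction}

This article establishes Harnack inequalities for nonnegative solutions to the equations
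\begin{align}
\label{PDE}\tag{PDE}
\partial_t u-Lu&=f\quad\text{in } I\times B_{2R}\subset\R^{d+1},\\
\label{ellPDE}\tag{ell-PDE}
-Lu&=f\quad\text{in } B_{2R}\subset\R^d.
\end{align}
Here $I$ is an open interval, $B_{2R}=B_{2R}(x_0)$ is a ball, $f$ is a bounded Borel function, and
\begin{equation}
\label{eq:op}
Lu(t,x)=\int_{\R^d}\Big(u(t,y)-u(t,x)-\one_{\{|y-x|\le1\}}\nabla u(t,x)\cdot(y-x)\Big)K(t,x,y)\dd y.
\end{equation}
The jumping kernel $K\ge0$ is a Borel function, which is independent of $t$ in the case of \eqref{ellPDE}. It need not be symmetric in $(x,y)$, and it need not be even in $y-x$.

The difficulty is that $L$ has no well-defined order. For short jumps we only know that
\begin{equation}
\label{eq:twosided}
\Lambda^{-1}|x-y|^{-d-\alpha}\le K(t,x,y)\le\Lambda|x-y|^{-d-\beta},\qquad 0<\alpha<\beta<2.
\end{equation}
Bass and Kassmann \cite{BaKa05} proved an elliptic Harnack inequality for such operators under the gap condition $\beta-\alpha<1$. In \cite[Section 6]{Bas04}, Bass points out that it is unknown whether the inequality must hold when $\beta-\alpha>1$, or whether there is a counterexample. We show that it holds for all $\alpha$ and $\beta$.

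Three examples illustrate the scope of our results. We specify them for $|h|\le1$, where $h=y-x$, and set them equal to $|h|^{-d-1}$ for $|h|>1$:
\begin{align*}
K_1&=|h|^{-d-\sigma(t,x,y)}, &&\text{$\sigma$ measurable with values in $[\alpha,\beta]$},\\
K_2&=|h|^{-d-\alpha}+|h|^{-d-\beta}\one_{C(t,x)}(h), &&\text{$C(t,x)$ a measurable field of one-sided cones},\\
K_3&=|h|^{-d}\log^{\gamma}(4/|h|)+|h|^{-d-\beta}\one_{C(t,x)}(h), &&\gamma>(\beta-1)_+.
\end{align*}
In $K_2$ and $K_3$ the one-sided term is the one of highest order.

\subsection{Main results}

The assumptions are listed in Section~\ref{sec:ass}. Conditions \eqref{Kup}, \eqref{Klow} and \eqref{PJS} are those of \cite{BaKa05}, that is, \eqref{eq:twosided} together with two conditions on long jumps. For $p\ge1$ we set
\begin{equation}
\label{eq:Phi}
\Phi(p)=\begin{cases}p,&0<\beta<1,\\ p\log(ep),&\beta=1,\\ p^{\beta},&1<\beta<2.\end{cases}
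\end{equation}
The time scale attached to the radius $R$ is $\tau_R=\eps_0/\Phi(1/R)$, where $\eps_0=\eps_0(d,\beta,\Lambda)\in(0,1]$ is fixed in Theorem~\ref{thm:tail}. We write $I_R(t_0)=(t_0-2\tau_R,t_0+2\tau_R)$. Solutions may be classical, or harmonic with respect to a jump process (see Definition~\ref{def:sol}).

\begin{theorem}
\label{thm:main}
Let $d\ge1$ and $0<\alpha<\beta<2$. Assume \eqref{Kup}, \eqref{Klow} and \eqref{PJS}. There is $c=c(d,\alpha,\beta,\Lambda)>0$ such that the following holds for all $0<R\le\frac14$ with
\begin{equation}
\label{eq:CR}
C_R=c\,\big(R^{\alpha}\Phi(1/R)\big)^{1+\frac d\alpha}.
\end{equation}
\begin{itemize}
\item[(i)] Every nonnegative solution $u$ to \eqref{PDE} in $I_R(t_0)\times B_{2R}$ satisfies
\begin{equation}
\label{eq:PHI}
\sup_{(t_0-\tau_R,t_0]\times B_R}u\le C_R\Big(\inf_{[t_0,t_0+\tau_R)\times B_R}u+\tau_R\|f\|_\infty\Big).
\end{equation}
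\item[(ii)] Every nonnegative solution $u$ to \eqref{ellPDE} in $B_{2R}$ satisfies
\begin{equation}
\label{eq:EHI}
\sup_{B_R}u\le C_R\Big(\inf_{B_R}u+\tau_R\|f\|_\infty\Big).
\end{equation}
\end{itemize}
\end{theorem}

Part (ii) answers the question of Bass. It extends to balls of any radius by chaining.

\begin{remark}[size of the constant]
If $\beta>1$, then $C_R=cR^{-(\beta-\alpha)(d+\alpha)/\alpha}$. It is known from \cite{BaKa05} that the constant cannot be independent of $R$. We show in Proposition~\ref{prop:opt} that, for all $0<\alpha<\beta<2$, the growth \eqref{eq:CR} is optimal in \eqref{eq:PHI}, even among solutions in $\R\times B_{2R}$. We do not determine the optimal growth in \eqref{eq:EHI}.
\end{remark}

Once the gap condition is gone, one may ask how small the kernel is allowed to be. Our second main result settles this. The relevant quantity is the intensity $\lambda(r)$ of jumps longer than $r$, and the relevant condition is
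\begin{equation}
\label{eq:test}
\int_0^1\frac{\mathrm{d} r}{r\,\Phi^{-1}(\lambda(r))}<\infty.
\end{equation}

\begin{theorem}
\label{thm:sharp}
Let $0<\beta<2$.
\begin{itemize}
\item[(i)] Let $d\ge1$. Assume \eqref{Kup}, \eqref{Pos} and \eqref{PJS}, and that \eqref{Int} holds for a function $\lambda$ satisfying \eqref{eq:test}. Then \eqref{eq:PHI} and \eqref{eq:EHI} hold for all $0<R\le\frac14$, with $C_R$ depending only on $d,\beta,\Lambda,\lambda$ and $R$.
\item[(ii)] Let $d\ge2$ and let $j$ be a Borel function with $0\le j(h)\le\Lambda|h|^{-d-\beta}\one_{\{|h|\le2\}}$. Assume that \eqref{eq:test} fails for $\lambda(r)=1+\int_{\{r<|h|\le1\}}j(h)\dd h$. Then there is a kernel $K(x,y)\ge j(y-x)$ which satisfies \eqref{Kup}, \eqref{Pos} and \eqref{PJS}, with a larger constant $\Lambda$, and there are nonnegative functions $u_n\in C_c^\infty(\R^d)$, $n\in\N$, such that
\[
Lu_n=0\ \text{ in }B_{1/2}(ne_1),\qquad u_n(ne_1)\ge n,\qquad\inf_{B_R(ne_1)}u_n\le R^{-1/2}\quad\text{for all }0<R\le\tfrac14.
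\]
Thus there is no radius $R\le\frac14$ for which \eqref{eq:EHI} holds uniformly in the center $x_0$.
\end{itemize}
\end{theorem}

\begin{example}
Let $d\ge2$, $\gamma\ge0$ and $j(h)=|h|^{-d}\log^\gamma(4/|h|)\one_{\{|h|\le2\}}$. Then $\lambda(r)\asymp\log^{1+\gamma}(e/r)$. Hence the Harnack inequality holds for all kernels $K\ge j$ satisfying \eqref{Kup} and \eqref{PJS} if and only if $\gamma>(\beta-1)_+$. In particular, Theorem~\ref{thm:main} has no counterpart for $\alpha=0$, however small $\beta$ is.
\end{example}

Our strategy has parallels with the work of Kassmann and Weidner \cite{KaWe22} on nonsymmetric energy forms. They absorb the antisymmetric part of the operator into a coercive term. This bounds subsolutions in terms of a hybrid tail, which has a radial weight at short range and the weight $K$ at long range. A separate argument then controls tails of supersolutions. No energy form is available for \eqref{eq:op}, so we argue pointwise. The outcome, for $f=0$, is
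\begin{equation}
\label{eq:scheme}
\sup_{B_R}u(t,\cdot)\le H\int_{t-\tau_R}^{t}\tail_{K,\alpha}(u,s)\dd s\le cH\inf_{B_R}u(t,\cdot).
\end{equation}
Our coercive term arises as follows. We split off the bounded kernel $K\wedge N$. It contributes a term of order zero with coefficient $\int K\wedge N$ and the good sign, and a source term which is controlled by the tail. On a barrier varying at length scale $r$, half of the good term absorbs the antisymmetric part, and the remaining error is of size $\Phi(1/r)$. Since $N$ can be chosen much larger than scaling suggests, the other half dominates this error, whatever the gap between $\alpha$ and $\beta$ may be.

In summary, this article contributes the following:
\begin{itemize}
\item[(i)] the removal of the gap condition, for harmonic functions in the sense of \cite{BaKa05};
\item[(ii)] a parabolic Harnack inequality for time-dependent kernels, with no tail term, no waiting time, and optimal dependence on the radius;
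\item[(iii)] a necessary and sufficient condition on the lower bound of the kernel. In the elliptic case this condition is caused by nonsymmetry alone, since it can be dropped for even kernels (see Proposition~\ref{prop:even}).
\end{itemize}

\subsection{Related literature}

Let us begin with operators in nondivergence form. For kernels comparable to $|x-y|^{-d-\alpha}$, the Harnack inequality is due to Bass and Levin \cite{BaLe02}. It was extended to further Markov processes in \cite{SoVo04}, to fully nonlinear equations in \cite{CaSi09}, and to parabolic equations with drift in \cite{ChDa16}. Kernels comparable to one radial profile which is not a power are treated in \cite{KiLe18}. A uniformly elliptic diffusion part is assumed in \cite{Foo09} and \cite{HH26}. In these works the operator has a definite scaling behavior.

The closest earlier result is \cite{BaKa05}. Roughly speaking, that proof constructs a sequence of points along which $u$ gains a factor $1+cr^{\beta-\alpha}$ in a step of length $r$. The gap condition ensures that $u$ becomes unbounded before the sequence leaves the ball. The condition is still present in the later work \cite{Kue18}, and we are not aware of any result that removes it. For symmetric Dirichlet forms with kernels as in \eqref{eq:twosided}, Barlow, Bass, Chen and Kassmann \cite{BBCK09} proved a parabolic Harnack inequality for all $\alpha<\beta$ by methods that rely on symmetry. They also showed that harmonic functions can be discontinuous in this setting. The theory in \cite{KaWe22} allows for nonsymmetric forms, but there the symmetric part has a fixed order and the antisymmetric part is of lower order.

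Several of our tools have a history. Removing a part of the kernel of finite intensity is Meyer's construction \cite{Mey75}. The strong damping which a fractional Laplacian exerts at a high maximum of an integrable function is exploited in \cite{CoCo04} and \cite{CoVi12}. Barriers blowing up at the boundary, and the associated integral tests, go back to Keller \cite{Kel57} and Osserman \cite{Oss57}; see also Domar \cite{Dom57}. Barriers whose amplitude is an integral in time appear in \cite{Sil11} and \cite{ChDa16}, and Section~\ref{sec:tail} adapts this device. Tails integrated in time are central in \cite{KaWe24}. For recent Harnack inequalities with such tails, or without waiting time, for nonlinear equations of fixed order in divergence form, see \cite{Pra26} and \cite{CDS26}.

\subsection{Outline}

Section~\ref{sec:prelim} contains the assumptions, the solution concept, a comparison principle and the tail term. The two inequalities in \eqref{eq:scheme} are proved in Sections~\ref{sec:LB} and~\ref{sec:tail}. They are combined in Section~\ref{sec:HI}. Section~\ref{sec:opt} provides the counterexamples. The comparison principle is proved in the appendix.

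\section{Preliminaries}
\label{sec:prelim}

We fix $\beta\in(0,2)$ and $\Lambda\ge1$. Unless stated otherwise, $c$ denotes a positive constant depending only on $d,\beta,\Lambda$, which may change from line to line. Suprema, infima and $\|\cdot\|_\infty$ are understood pointwise. Inequalities between kernels are required only for $x\ne y$. We write $h=y-x$, and integrals without a domain are taken over $y\in\R^d$ with $(t,x)$ fixed. For example, $\int uk$ stands for $\int_{\R^d}u(t,y)k(t,x,y)\dd y$.

\subsection{Discussion of main assumptions}
\label{sec:ass}

All conditions are imposed for every $t\in\R$ and $x\in\R^d$. The first two are in force throughout Sections~\ref{sec:prelim}--\ref{sec:HI} and in the appendix.

\begin{assumption}[upper bound]
\begin{equation}
\label{Kup}\tag{$K^{\le}$}
K(t,x,y)\le\Lambda|x-y|^{-d-\beta}\quad\text{if }|x-y|\le2,\qquad\quad\int_{\{|h|>1\}}K\le\Lambda.
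\end{equation}
\end{assumption}

\begin{assumption}[comparability of long jumps]
\begin{equation}
\label{PJS}\tag{PJS}
K(t,x,y)\le\Lambda K(t,z,y)\quad\text{if }|x-z|\le1,\ |x-y|\ge1,\ |z-y|\ge1.
\end{equation}
\end{assumption}

Condition \eqref{PJS} is a pointwise relative of the condition (UJS) used in \cite{KaWe22}. It says nothing about short jumps.

\begin{assumption}[lower bounds]
For $\alpha\in[-d,\beta)$ we consider the condition
\begin{equation}
\label{Klow}\tag{$K^{\ge}_\alpha$}
K(t,x,y)\ge\Lambda^{-1}|x-y|^{-d-\alpha}\quad\text{if }|x-y|\le2.
\end{equation}
The case $\alpha=-d$ has its own name:
\begin{equation}
\label{Pos}\tag{Pos}
K(t,x,y)\ge\Lambda^{-1}\quad\text{if }|x-y|\le2.
\end{equation}
Finally, for a nonincreasing function $\lambda:(0,1]\to[1,\infty)$ we consider the condition
\begin{equation}
\label{Int}\tag{$\mathrm{Int}_\lambda$}
1+\int_{\{r<|h|\le1\}}K\ge\lambda(r)\quad\text{for all }0<r\le1.
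\end{equation}
\end{assumption}

The function $\Phi$ is an increasing bijection of $[1,\infty)$. For $a,p\ge1$ it satisfies
\begin{equation}
\label{eq:Phiprop}
p^\beta\le\Phi(p),\qquad a\Phi(p)\le\Phi(ap)\le a^2\Phi(p),\qquad\Phi^{-1}(ap)\le a\Phi^{-1}(p).
\end{equation}
It measures the size of $L$ at length scale $1/p$. Indeed, splitting the integral at $|h|=1/p$, we obtain from \eqref{Kup} that
\begin{equation}
\label{eq:size}
\int_{\{|h|\le1\}}\big(p^2|h|^2\wedge p|h|\big)K+\int_{\{|h|>1\}}K\le c\,\Phi(p),\qquad p\ge1.
\end{equation}

\subsection{Solution concept}

An \emph{$L$-process started at $(t,x)$} is a c\`adl\`ag process $(X_s)_{s\ge0}$, adapted to a right-continuous filtration, such that $X_0=x$ and
\[
\varphi(X_s)-\int_0^sL\varphi(t-r,X_r)\dd r
\]
is a martingale for every $\varphi\in C_b^2(\R^d)$. We need neither uniqueness nor the Markov property.

\begin{definition}
\label{def:sol}
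A bounded Borel function $u:I\times\R^d\to\R$ is a \emph{subsolution} to \eqref{PDE} in $I\times B_{2R}$ if it has one of the following two properties.
\begin{itemize}
\item[(a)] The function $u$ is of class $C^{1,2}$ in $I\times B_{2R}$, and $\partial_tu-Lu\le f$ at every point of this set.
\item[(b)] For every interval $[t_1,t]\subset I$, every open ball $B$ with $\overline B\subset B_{2R}$, and every $x\in B$, there is an $L$-process started at $(t,x)$ such that
\begin{equation}
\label{eq:mvp}
u(t,x)\le\E\Big[u(t-S,X_S)+\int_0^Sf(t-s,X_s)\dd s\Big]
\end{equation}
for all stopping times $S\le\sigma:=(t-t_1)\wedge\inf\{s:X_s\notin B\}$.
\end{itemize}
We call $u$ a \emph{supersolution} if $-u$ is a subsolution with right-hand side $-f$, and a \emph{solution} if it is both. Solutions to \eqref{ellPDE} are time-independent solutions in $\R\times B_{2R}$. The word \emph{nonnegative} always refers to all of $I\times\R^d$.
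\end{definition}

\begin{remark}
In the setting of \cite{BaKa05}, $(X,\mathbb P^x)$ is a strong Markov family of $L$-processes. A bounded function $u$ is harmonic in a ball $D$ if $u(X_{s\wedge\tau_D})$ is a martingale under each $\mathbb P^x$, where $\tau_D$ is the exit time. Such functions are solutions to \eqref{ellPDE} with $f=0$. Indeed, for $D=B_{2R}$ and $R\le\frac14$, the lower bound on $K$ makes $\tau_D$ finite almost surely. Hence $u(x)=\E^xu(X_{\tau_D})$, and the strong Markov property gives equality in \eqref{eq:mvp}. No continuity of $u$ is required.
\end{remark}

Solutions enter our proofs only through the next lemma. It allows us to let a part $k$ of the kernel act on the solution, and the rest on a barrier.

\begin{lemma}[comparison principle]
\label{lem:comp}
Let $[t_1,t_2]\subset I$ and let $B$ be an open ball with $\overline B\subset B_{2R}$. Let $k$ be a Borel function on $[t_1,t_2]\times B\times\R^d$ with $0\le k\le K$ and $\sup_{t,x}\int k<\infty$. Let
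\[
\psi(t,x)=\theta(t)G(t,x)+\vartheta(t),
\]
where $\theta,\vartheta$ are Lipschitz continuous and $G\in C_b^2([t_1,t_2]\times\R^d)$. Suppose that $u$ is a subsolution to \eqref{PDE}, that $u\le\psi$ on $(\{t_1\}\times B)\cup([t_1,t_2]\times B^c)$, and that
\begin{equation}
\label{eq:comp}
\partial_t\psi-L\psi+\int\psi k-\int uk\ge f\qquad\text{for a.e.\ }t\in(t_1,t_2)\text{ and all }x\in B.
\end{equation}
Then $u\le\psi$ in $[t_1,t_2]\times B$. The same statement holds for supersolutions if \eqref{eq:comp} and the inequalities between $u$ and $\psi$ are reversed.
\end{lemma}

\subsection{Nonlocal tail terms}

Let $0<R\le\frac14$, $x_0\in\R^d$ and $\alpha\in[-d,\beta)$. For $u\ge0$ we define
\[
\tail_{K,\alpha}(u,t)=\int_{\R^d}u(t,y)\,\omega(t,y)\dd y,\qquad
\omega(t,y)=\begin{cases}(R+|y-x_0|)^{-d-\alpha},&|y-x_0|<\frac32,\\ K(t,x_0,y),&|y-x_0|\ge\frac32.\end{cases}
\]
This is a variant of the hybrid tail of \cite[Section 2.3]{KaWe22} which also contains the local $L^1$-norm of $u$. For $N>0$ we introduce the truncated kernel
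\[
K^{(N)}(t,x,y)=\begin{cases}K(t,x,y)\wedge N,&|x-y|\le2,\\ K(t,x,y),&|x-y|>2.\end{cases}
\]

\begin{lemma}
\label{lem:weight}
Let $t\in\R$ and $x\in B_{2R}$.
\begin{itemize}
\item[(i)] We have $\int\omega\le cR^{-\beta}$. In particular, $\tail_{K,\alpha}(u,\cdot)$ is bounded if $u$ is bounded.
\item[(ii)] If \eqref{Klow} holds, then $K(t,x,\cdot)\ge c_0\,\omega(t,\cdot)$ with $c_0=2^{-d-2}\Lambda^{-1}$.
\item[(iii)] If $N\ge\Lambda R^{-d-\beta}$, then $K^{(N)}(t,x,\cdot)\le4^{d+2}NR^{d+\alpha}\,\omega(t,\cdot)$.
\end{itemize}
\end{lemma}

\begin{proof}
On $B_{3/2}(x_0)$ we have $\omega(t,y)\le2^{d+2}(R+|y-x_0|)^{-d-\beta}$. Together with \eqref{Kup}, this gives (i).

If $|y-x_0|\ge\frac32$, then $|x-y|\ge1$, and \eqref{PJS} yields $\Lambda^{-1}\omega(t,y)\le K(t,x,y)\le\Lambda\omega(t,y)$. This proves (ii) and (iii) for such $y$, since $NR^{d+\alpha}\ge\Lambda$ in (iii).

If $|y-x_0|<\frac32$, then $|x-y|\le2$. Now (ii) follows from $|x-y|\le2(R+|y-x_0|)$. For (iii) we use $R+|y-x_0|\le4(R\vee|x-y|)$ and $0\le d+\alpha\le d+\beta$ to get
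\[
K^{(N)}(t,x,y)\le N\Big(\frac{R}{R\vee|x-y|}\Big)^{d+\beta}\le N\Big(\frac{4R}{R+|y-x_0|}\Big)^{d+\alpha}.\qedhere
\]
\end{proof}

\section{Local boundedness via layered barriers}
\label{sec:LB}

In this section we prove the first inequality in \eqref{eq:scheme}. The arguments work for any fixed value of $\eps_0\in(0,1]$, on which the constants may depend.

\subsection{Barrier estimates}

Let $0\le k\le K$ with $\int k<\infty$. For $G\in C_b^2$ we have the identity
\begin{equation}
\label{eq:split}
\begin{split}
LG-\int Gk&=\int\Big(G(y)-G(x)-\one_{\{|h|\le1\}}\nabla G(x)\cdot h\Big)(K-k)\\
&\qquad-G(x)\int k-\nabla G(x)\cdot\int_{\{|h|\le1\}}hk.
\end{split}
\end{equation}
The second term on the right is the coercive one. The third term depends only on the part of $k$ that is antisymmetric in $h$. The next lemma absorbs it, with an error that is independent of $k$.

\begin{lemma}
\label{lem:absorb}
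For all $0\le k\le K$ and $p\ge1$,
\[
p\int_{\{|h|\le1\}}|h|\,k\le\frac12\int k+c\,\Phi(p).
\]
\end{lemma}

\begin{proof}
We have $a\le\frac12+2(a^2\wedge a)$ for all $a\ge0$. Take $a=p|h|$, integrate against $k$, and apply \eqref{eq:size}.
\end{proof}

We now construct the barrier. Let $0<R\le\frac14$ and let $(r_i)_{i\ge0}$ be positive numbers with
\begin{equation}
\label{eq:radii}
\tfrac12r_i\le r_{i+1}\le2r_i,\qquad\sum_{i\ge0}r_i\le\frac R4.
\end{equation}
Set $z_0=0$ and $z_{i+1}=z_i+r_i$. Fix a nondecreasing function $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Given a point $(t_*,x_*)$ and $n\in\N$, we define for $t\le t_*$ and $x\in\R^d$
\begin{equation}
\label{eq:G}
z(t,x)=\sqrt{R^2+|x-x_*|^2}-R+R\,\frac{t_*-t}{\tau_R},\qquad G(t,x)=1+\sum_{i=0}^{n-1}2^i\chi\Big(\frac{z(t,x)-z_i}{r_i}\Big).
\end{equation}
The \emph{layers} $A_i=\{z_i\le z<z_{i+1}\}$, $0\le i<n$, and $A_n=\{z\ge z_n\}$ form a partition of $(-\infty,t_*]\times\R^d$. We have $2^i\le G\le2^{i+1}$ on $A_i$. Since $z_n\le R/4$,
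\begin{equation}
\label{eq:Gvalues}
G(t_*,x_*)=1,\qquad G(t,x)=2^n\quad\text{if }t=t_*-\tau_R\text{ or }|x-x_*|\ge\tfrac34R.
\end{equation}

Let $(t,x)\in A_i$ and $|y-x|\le r_i/2$. Because $|\nabla z|\le1$ and \eqref{eq:radii} holds, the point $(t,y)$ lies in $A_i$ or in an adjacent layer. Moreover, $|D^2z|\le1/R\le1/r_i$. Hence there is an absolute constant $c_1\ge1$ such that
\begin{equation}
\label{eq:Gder}
|\nabla G(t,x)|\le\frac{c_1}{r_i}G(t,x),\qquad|D^2G(t,y)|\le\frac{c_1}{r_i^2}G(t,x),\qquad|\partial_tG(t,x)|\le\frac{c_1R}{r_i\tau_R}G(t,x).
\end{equation}

\begin{lemma}
\label{lem:barrier}
There is $C_0=C_0(d,\beta,\Lambda)\ge1$ with the following property. Let $(t,x)\in A_i$. Let $0\le k\le K$ satisfy $\int k<\infty$ and $k=K$ for $|h|>r_i/2$. Then, at the point $(t,x)$,
\[
\partial_tG-LG+\int Gk\ge\frac G2\Big(\int k-C_0\Phi(1/r_i)\Big).
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:split} and \eqref{eq:Gder}. The kernel $K-k$ vanishes for $|h|>r_i/2$. By Taylor's formula and \eqref{eq:size}, the first term on the right of \eqref{eq:split} is therefore at most $c\,\Phi(1/r_i)G$. By Lemma~\ref{lem:absorb} with $p=c_1/r_i$ and by \eqref{eq:Phiprop}, the third term is at most $\big(\frac12\int k+c\,\Phi(1/r_i)\big)G$. Finally, \eqref{eq:Phiprop} gives
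\[
\frac{R}{r_i\tau_R}=\frac1{\eps_0}\,\frac R{r_i}\,\Phi(1/R)\le\frac1{\eps_0}\Phi(1/r_i),
\]
so $|\partial_tG|\le c\,\Phi(1/r_i)G$. Adding the three estimates proves the claim.
\end{proof}

\subsection{Local boundedness}

\begin{theorem}
\label{thm:LB}
Let $0<R\le\frac14$. Let $u$ be a nonnegative subsolution to \eqref{PDE} in $I\times B_{2R}$, and let $[t_*-\tau_R,t_*]\subset I$. Then
\begin{equation}
\label{eq:LB}
\sup_{B_R}u(t_*,\cdot)\le H\int_{t_*-\tau_R}^{t_*}\tail_{K,\alpha}(u,s)\dd s+\tau_R\|f\|_\infty
\end{equation}
with a constant $H\ge1$, in each of the following two cases.
\begin{itemize}
\item[(i)] Condition \eqref{Klow} holds with $\alpha\in(0,\beta)$. Here $H=c(d,\alpha,\beta,\Lambda)\,(R^\alpha\Phi(1/R))^{1+d/\alpha}$.
\item[(ii)] Conditions \eqref{Int} and \eqref{eq:test} hold, and $\alpha=-d$. Here $H=H(d,\beta,\Lambda,\lambda,R)$.
\end{itemize}
\end{theorem}

\begin{proof}
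Step 1: Suppose that $(r_i)$ satisfies \eqref{eq:radii} and that $N>0$ is such that, for all $i\ge0$ and all $(t,x)$,
\begin{equation}
\label{eq:adm}
2^iN\ge\Lambda(r_i/2)^{-d-\beta},\qquad\int K^{(2^iN)}\ge C_0\Phi(1/r_i).
\end{equation}
We claim that \eqref{eq:LB} holds with $H=4^{d+2}NR^{d+\alpha}$. Note that $N\ge\Lambda R^{-d-\beta}$, so that $H\ge1$.

Fix $x_*\in B_R$ and $\eps>0$, and choose $n$ with $\eps2^n\ge\|u\|_\infty$. Let $G$ be as in \eqref{eq:G}, and put
\[
\psi=\theta G,\qquad\theta(t)=\eps+\int_{t_*-\tau_R}^t\big(H\tail_{K,\alpha}(u,s)+\|f\|_\infty\big)\dd s.
\]
We apply Lemma~\ref{lem:comp} in $[t_*-\tau_R,t_*]\times B$, where $B=B_{3R/4}(x_*)$, with
\[
k(t,x,\cdot)=K^{(2^iN)}(t,x,\cdot)\qquad\text{for }(t,x)\in A_i,\ 0\le i\le n.
\]
The integrals $\int k$ are bounded since there are finitely many layers. By \eqref{eq:Gvalues} we have $\psi\ge\eps2^n\ge u$ at the initial time and outside $B$.

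Let $(t,x)\in A_i$ with $x\in B$. By \eqref{Kup} and the first condition in \eqref{eq:adm}, $k=K$ for $|h|>r_i/2$. Lemma~\ref{lem:barrier} and the second condition in \eqref{eq:adm} then give $\partial_tG-LG+\int Gk\ge0$. Lemma~\ref{lem:weight}(iii) gives $\int uk\le2^iH\tail_{K,\alpha}(u,t)$. As $G(t,x)\ge2^i$, we obtain for a.e.\ $t$
\[
\partial_t\psi-L\psi+\int\psi k-\int uk\ge2^i\theta'(t)-2^iH\tail_{K,\alpha}(u,t)=2^i\|f\|_\infty\ge f.
\]
Hence $u(t_*,x_*)\le\psi(t_*,x_*)=\theta(t_*)$. Letting $\eps\to0$ proves the claim. It remains to find $N$ and $(r_i)$.

Step 2: In case (i), let $\gamma=\alpha/(d+\alpha)$ and
\begin{equation}
\label{eq:geom}
r_i=a_\gamma R\,2^{-\gamma i/2},\qquad a_\gamma=\tfrac14(1-2^{-\gamma/2}).
\end{equation}
Then \eqref{eq:radii} holds. Let $N=A\,\Phi(1/R)^{1/\gamma}$, where $A\ge1$. By \eqref{eq:Phiprop},
\begin{equation}
\label{eq:Nlower}
(2^iN)^\gamma=A^\gamma2^{\gamma i}\Phi(1/R)\ge A^\gamma a_\gamma^2\,\Phi(1/r_i).
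\end{equation}
Since $\beta/\gamma\ge d+\beta$, we have $\Phi(1/r_i)^{1/\gamma}\ge r_i^{-d-\beta}$. Thus the first condition in \eqref{eq:adm} holds if $A$ is large.

For $M\ge1$, condition \eqref{Klow} shows that $K\ge M$ whenever $|h|\le(\Lambda M)^{-1/(d+\alpha)}$. Consequently $\int K^{(M)}\ge|B_1|\Lambda^{-1}M^\gamma$. By \eqref{eq:Nlower}, the second condition in \eqref{eq:adm} also holds if $A=A(d,\alpha,\beta,\Lambda)$ is large. Finally, $NR^{d+\alpha}=A(R^\alpha\Phi(1/R))^{1+d/\alpha}$. This proves (i).

Step 3: In case (ii), condition \eqref{eq:test} forces $\lambda(r)\to\infty$ as $r\to0$. Let $\delta_0\in(0,\frac12)$ be such that $\lambda(\delta_0)\ge2$, and define
\[
N=\Lambda\delta_0^{-d-\beta},\qquad\delta_i=2^{-\frac i{d+\beta}}\delta_0,\qquad s_i=2\delta_i+\frac{2C_0}{\Phi^{-1}(\lambda(\delta_i))},\qquad r_i=\sum_{l\ge0}2^{-|i-l|}s_l.
\]
Then $r_i\ge s_i$ and $\frac12r_i\le r_{i+1}\le2r_i$. Since $\lambda$ is nonincreasing,
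\[
\sum_{i\ge0}r_i\le3\sum_{i\ge0}s_i\le c\,\delta_0+c\int_0^{2\delta_0}\frac{\mathrm{d} r}{r\,\Phi^{-1}(\lambda(r))}.
\]
By \eqref{eq:test} we can fix $\delta_0=\delta_0(d,\beta,\Lambda,\lambda,R)$ so small that \eqref{eq:radii} holds.

We have $2^iN=\Lambda\delta_i^{-d-\beta}$ and $\delta_i\le r_i/2$, which gives the first condition in \eqref{eq:adm}. Moreover, $K^{(2^iN)}=K$ for $|h|>\delta_i$. Using \eqref{Int}, $r_i\ge s_i$ and \eqref{eq:Phiprop}, we conclude that
\[
\int K^{(2^iN)}\ge\lambda(\delta_i)-1\ge\tfrac12\lambda(\delta_i)\ge\tfrac12\Phi(2C_0/r_i)\ge C_0\Phi(1/r_i).
\]
This is the second condition in \eqref{eq:adm}, and (ii) follows.
\end{proof}

\section{Local tail estimate}
\label{sec:tail}

We turn to the second inequality in \eqref{eq:scheme}. Since our tail contains the local $L^1$-norm, the following estimate is at the same time a weak Harnack inequality. Its proof does not use Section~\ref{sec:LB}.

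\begin{theorem}
\label{thm:tail}
Assume \eqref{Klow} for some $\alpha\in[-d,\beta)$. There are $\eps_0\in(0,1]$ and $c>0$, depending only on $d,\beta,\Lambda$, such that the following holds for $0<R\le\frac14$ and $\tau_R=\eps_0/\Phi(1/R)$. If $u$ is a nonnegative supersolution to \eqref{PDE} in $I\times B_{2R}$, and if $[t_1,t_2]\subset I$ with $t_2-t_1\le3\tau_R$, then
\[
\int_{t_1}^{t_2}\tail_{K,\alpha}(u,s)\dd s\le c\Big(\inf_{B_R}u(t_2,\cdot)+\tau_R\|f\|_\infty\Big).
\]
\end{theorem}

\begin{proof}
Choose $\eta\in C_c^\infty(B_{3R/2})$ with $0\le\eta\le1$, $\eta=1$ on $B_R$, $|\nabla\eta|\le c/R$ and $|D^2\eta|\le c/R^2$. Let $k(t,x,y)=c_0\omega(t,y)$. By Lemma~\ref{lem:weight}(ii), $k\le K$ for $x\in B_{2R}$. By \eqref{eq:size} and Lemma~\ref{lem:weight}(i), there is $c_2=c_2(d,\beta,\Lambda)\ge1$ such that
\[
|L\eta|+\int k\le M:=c_2\Phi(1/R).
\]
We set $\eps_0=1/(6c_2)$, so that $3M\tau_R=\frac12$. Define
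\[
\theta(t)=c_0\int_{t_1}^t\tail_{K,\alpha}(u,s)\dd s,\qquad\psi(t,x)=\theta(t)\eta(x)-M\int_{t_1}^t\theta(s)\dd s-(t-t_1)\|f\|_\infty.
\]
Then $\psi\le0\le u$ at time $t_1$ and outside $B_{3R/2}$. Furthermore $\psi\le\theta$, and $\int uk=\theta'(t)$ for a.e.\ $t$. Hence
\[
\partial_t\psi-L\psi+\int\psi k-\int uk\le\theta'(\eta-1)+\theta\Big(|L\eta|+\int k-M\Big)-\|f\|_\infty\le f.
\]
Lemma~\ref{lem:comp} yields $u\ge\psi$. Since $\theta$ is nondecreasing, we obtain $u(t_2,x)\ge\frac12\theta(t_2)-3\tau_R\|f\|_\infty$ for all $x\in B_R$.
\end{proof}

\section{Harnack inequalities}
\label{sec:HI}

\subsection{Proofs of the main estimates}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:sharp}(i)]
For Theorem~\ref{thm:sharp}(i) we put $\alpha=-d$, so that \eqref{Klow} is \eqref{Pos}. Let $t_*\in(t_0-\tau_R,t_0]$ and $t_2\in[t_0,t_0+\tau_R)$, and set $t_1=t_*-\tau_R$. Then $[t_1,t_2]\subset I_R(t_0)$, $t_*\le t_2$ and $t_2-t_1\le3\tau_R$. Theorems~\ref{thm:LB} and~\ref{thm:tail} give
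\[
\sup_{B_R}u(t_*,\cdot)\le H\int_{t_1}^{t_2}\tail_{K,\alpha}(u,s)\dd s+\tau_R\|f\|_\infty\le cH\Big(\inf_{B_R}u(t_2,\cdot)+\tau_R\|f\|_\infty\Big).
\]
This is \eqref{eq:PHI} with $C_R=cH$. For time-independent solutions it reduces to \eqref{eq:EHI}.
\end{proof}

\subsection{Even kernels}

If the kernel has no antisymmetric part in the variable $h$, the elliptic inequality requires no singularity of $K$ at all.

\begin{proposition}
\label{prop:even}
Let $K$ be independent of $t$ and satisfy \eqref{Kup}, \eqref{Pos} and \eqref{PJS}. Assume that $K(x,x+h)=K(x,x-h)$ for $|h|\le1$. Then \eqref{eq:EHI} holds for $0<R\le\frac14$ with $C_R=C_R(d,\beta,\Lambda)$.
\end{proposition}

\begin{proof}
Let $T=\tail_{K,-d}(u,t)$, which does not depend on $t$. Fix $x_*\in B_R$, $\eps>0$, and $n$ with $\eps2^n\ge\|u\|_\infty$. Define $r_i$ by \eqref{eq:geom} with $\gamma=(2-\beta)/(d+\beta)$. As $\gamma\le2$, condition \eqref{eq:radii} holds. We use the function $G=G(t_*,\cdot)$ and its layers at time $t_*$, so that nothing depends on $t$.

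For $a\in(0,\frac12]$ put $\delta_i=a\,r_i^{2/(2-\beta)}\le r_i/2$, and let $k=K\one_{\{|h|>\delta_i\}}$ on the $i$-th layer. By \eqref{Pos} we have $\int k\ge2\mu$ for some $\mu=\mu(d,\Lambda)>0$. The last term in \eqref{eq:split} vanishes because $k$ is even. Therefore, by \eqref{eq:Gder},
\[
LG-\int Gk\le\big(c\,r_i^{-2}\delta_i^{2-\beta}-2\mu\big)G=\big(c\,a^{2-\beta}-2\mu\big)G\le-\mu G
\]
if $a=a(d,\beta,\Lambda)$ is small.

With $N=\Lambda\delta_0^{-d-\beta}$ we have $\Lambda\delta_i^{-d-\beta}=2^iN$, and so $k\le K^{(2^iN)}$ on the $i$-th layer. Lemma~\ref{lem:weight}(iii) gives $\int uk\le HTG$ in $B_{2R}$, where $H=4^{d+2}N$. Consequently,
\[
\psi(t,x)=\Big(\eps+\frac{HT+\|f\|_\infty}\mu\Big)G(x)+\|u\|_\infty e^{-\mu t}
\]
satisfies the assumptions of Lemma~\ref{lem:comp} in $[0,t_2]\times B_{3R/4}(x_*)$ for every $t_2>0$. Letting $t_2\to\infty$ and then $\eps\to0$, we get $\mu u(x_*)\le HT+\|f\|_\infty$. Theorem~\ref{thm:tail} bounds $\tau_RT$ by $c(\inf_{B_R}u+\tau_R\|f\|_\infty)$, which completes the proof.
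\end{proof}

\section{Optimality}
\label{sec:opt}

\subsection{Necessity of the integral test}

We choose the solution first and the kernel afterwards. The solution has a ridge along the hyperplane $\{x_2=0\}$, which becomes higher and thinner in the direction $e_1$. Where its logarithmic gradient has size $P$, one-sided jumps can change $Lu$ by a multiple of $\Phi(P)u$ of either sign. The failure of \eqref{eq:test} lets the ridge grow at the required rate without blowing up.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
In this proof, balls without a specified center are centered at $0$. Let $L_0$ be the operator \eqref{eq:op} with the even kernel
\[
j_0(h)=j(h)+j(-h)+(1+|h|)^{-d-1}.
\]
A constant $p_0=p_0(d,\beta)\ge8$ will be fixed in Step 2.

Step 1: The profile of the ridge. For $0<r\le1$ let
\[
\Psi(r)=1+\int_{\{|h|\le1\}}\frac{|h|^2}{r^2+|h|^2}\,j_0(h)\dd h.
\]
This function is smooth, and $0\le-r\Psi'\le2\Psi$ and $\Psi(r)\le cr^{-\beta}$. Splitting the integral at $|h|=r^{2/(2-\beta)}$ shows that
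\begin{equation}
\label{eq:Psilambda}
\Psi(r)\le c\,\lambda\big(r^{2/(2-\beta)}\big).
\end{equation}
By \eqref{eq:Phiprop} there is $a=a(d,\beta,\Lambda)\in(0,1]$ with $a\Phi^{-1}(\Psi(r))\le1/(2r)$. Set $p(r)=p_0+a\Phi^{-1}(\Psi(r))$. For $0<r\le1/(2p_0)$ we deduce, again from \eqref{eq:Phiprop}, that
\begin{equation}
\label{eq:pprop}
p_0\le p(r)\le\frac1r,\qquad0\le-rp'(r)\le2p(r),\qquad\Psi(r)\le c\,\Phi(p(r)).
\end{equation}
Moreover $p\le(p_0+1)\Phi^{-1}(\Psi)$. Thus \eqref{eq:Psilambda}, the failure of \eqref{eq:test} and a change of variables show that $\int_0^1\frac{\mathrm{d} r}{rp(r)}=\infty$. Hence, for every $0<\eps\le1/(2p_0)$, the solution of
\[
\delta'=-p(\delta)\,\delta,\qquad\delta(-2)=\eps,
\]
is smooth, decreasing and positive on all of $[-2,\infty)$. This is the only use of the failure of \eqref{eq:test}. No constant below depends on $\eps$.

By \eqref{eq:pprop} we have $|\delta'|\le1$ and $\delta|\delta''|\le p(\delta)^2\delta^2\le1$. We also have $p(r/2)\le4p(r)$, so $\delta$ needs an interval of length at least $1/(8p(r))$ to decrease from $r$ to $r/2$. For $|x_1|\le\frac12$ this means that
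\begin{equation}
\label{eq:halving}
\delta(x_1+s)\ge\tfrac12\delta(x_1)\qquad\text{if }|s|\le\frac1{8p(\delta(x_1))}.
\end{equation}

Step 2: The solution. On $B_2$ we define
\[
\rho(x)=\big(\delta(x_1)^2+x_2^2\big)^{1/2},\qquad v=\rho^{-1/2},\qquad P=\frac{|\nabla v|}v.
\]
Then $|\nabla\rho|\le1$ and $|D^2(\rho^2)|\le4$. Therefore $|D^2v|\le c\rho^{-2}v$.

Let $x\in B_{1/2}$, so that $\rho(x)\le1$. For $0<r\le1$, the mean value of $v$ over $B_r(x)$ is at most $c(d)v(x)$. If $r\le\rho(x)/2$, this follows from $|\nabla\rho|\le1$. Otherwise it follows from $v(y)\le|y_2|^{-1/2}$, since the latter function has mean value at most $c(d)r^{-1/2}$. Summing over dyadic annuli, we find
\begin{equation}
\label{eq:A1}
\int_{\{s<|h|\le1\}}|v(x+h)-v(x)|\,|h|^{-d-\beta}\dd h\le C_1s^{-\beta}v(x),\qquad0<s\le1.
\end{equation}
The constant $C_1$ depends only on $d$ and $\beta$, and in particular not on $p_0$. With $\kappa=\frac12\int_{\mathbb S^{d-1}}|\xi_1|\dd\xi$ we now fix
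\[
m=1+8C_1/\kappa,\qquad p_0=8m.
\]
Choose $\zeta_1\in C_c^\infty(B_2)$ and $\zeta_2\in C_c^\infty(B_5\setminus\overline{B_2})$ with values in $[0,1]$, such that $\zeta_1=1$ on $B_{3/2}$ and $\zeta_2=1$ on $B_4\setminus B_3$. Set
\[
u=\zeta_1v+2\sqrt{p_0}\,\zeta_2\in C_c^\infty(\R^d).
\]
Then $\|u\|_{L^1(\R^d)}\le c$, $u\ge1$ on $B_{1/2}$, and
\begin{equation}
\label{eq:ratio}
u(0)\ge\eps^{-1/2},\qquad u(se_2)\le s^{-1/2}\quad\text{for }0<s<\tfrac12.
\end{equation}

Step 3: We claim that for $x\in B_{1/2}$
\begin{align}
\label{eq:L0far}
|L_0u(x)|&\le c&&\text{if }\rho(x)>1/p_0,\\
\label{eq:L0near}
P(x)\ge2m\quad\text{and}\quad|L_0u(x)|&\le c\,\Phi(P(x))\,v(x)&&\text{if }\rho(x)\le1/p_0.
\end{align}
We abbreviate $\rho=\rho(x)$, $v=v(x)$, $\delta=\delta(x_1)$ and $p=p(\delta)$. The jumps with $|h|>1$ contribute at most $c(\|u\|_{L^1}+v)\le cv$. Since $j_0$ is even, the gradient term can be omitted for $|h|>\rho/2$. Hence
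\begin{equation}
\label{eq:L0split}
|L_0u(x)|\le cv+c\,\frac v{\rho^2}\int_{\{|h|\le\rho/2\}}|h|^2j_0(h)\dd h+\int_{\{\rho/2<|h|\le1\}}|v(x+h)-v(x)|\,j_0(h)\dd h.
\end{equation}
By \eqref{eq:A1}, this is at most $c\rho^{-\beta}v$, which proves \eqref{eq:L0far}.

Now let $\rho\le1/p_0$. If $|x_2|>\delta$, then $P(x)\ge|x_2|/(2\rho^2)\ge1/(4\rho)\ge2m$. In this case $\rho^{-\beta}\le16\Phi(P(x))$, and \eqref{eq:L0near} follows.

If $|x_2|\le\delta$, then $\delta\le\rho\le\sqrt2\delta$, and the derivative in $x_1$ gives $P(x)\ge p\delta^2/(2\rho^2)\ge p/4\ge2m$. The second term in \eqref{eq:L0split} is at most $c\Psi(\delta)v$. We split the last integral at $|h|=1/(8p)$. On the inner part, \eqref{eq:halving} gives $v(x+h)\le2v$, so this part is also at most $c\Psi(\delta)v$. The outer part is at most $cp^\beta v$ by \eqref{eq:A1}. In view of \eqref{eq:pprop}, the sum is at most $c\,\Phi(p)v\le c\,\Phi(P(x))v$. This proves \eqref{eq:L0near}.

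Step 4: The correction of the kernel. For $x\in B_{1/2}$ we construct $J_\pm(x,\cdot)\ge0$ such that the quantities
\[
D_\pm(x)=\int_{\R^d}\Big(u(x+h)-u(x)-\one_{\{|h|\le1\}}\nabla u(x)\cdot h\Big)J_\pm(x,h)\dd h
\]
satisfy
\begin{equation}
\label{eq:Dpm}
\pm D_\pm(x)>0,\qquad|L_0u(x)|\le c\,|D_\pm(x)|.
\end{equation}

If $\rho(x)>1/p_0$, then $1\le u(x)\le\sqrt{p_0}$. We take $J_+=\one_{B_4\setminus B_3}(x+h)$ and $J_-=\one_{B_6\setminus B_5}(x+h)$. These kernels vanish for $|h|\le1$, and $u$ equals $2\sqrt{p_0}$ on the first annulus and $0$ on the second. Thus $\pm D_\pm(x)\ge|B_4\setminus B_3|$, and \eqref{eq:Dpm} follows from \eqref{eq:L0far}.

If $\rho(x)\le1/p_0$, we write $P=P(x)$ and $s=m/P\le\frac12$, and take
\[
J_\pm(x,h)=|h|^{-d-\beta}\,\one_{\{s<|h|\le1\}}\,\one_{\{\pm\nabla v(x)\cdot h<0\}}.
\]
We have $P\int_s^1r^{-\beta}\dd r\ge Ps(2s)^{-\beta}\ge\frac m4s^{-\beta}$. By \eqref{eq:A1} and the choice of $m$,
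\[
\pm\frac{D_\pm(x)}{v(x)}\ge\kappa P\int_s^1r^{-\beta}\dd r-C_1s^{-\beta}\ge\frac\kappa2P\int_{m/P}^1r^{-\beta}\dd r\ge\frac{\Phi(P)}c.
\]
The last inequality follows by evaluating the integral in each of the three cases of \eqref{eq:Phi} and using $P\ge2m$. Now \eqref{eq:Dpm} follows from \eqref{eq:L0near}.

Define
\[
J(x,h)=\frac{(L_0u(x))_-}{D_+(x)}\,J_+(x,h)+\frac{(L_0u(x))_+}{|D_-(x)|}\,J_-(x,h),\qquad x\in B_{1/2}.
\]
The operator with kernel $j_0(h)+J(x,h)$ annihilates $u$ in $B_{1/2}$, and \eqref{eq:Dpm} gives
\begin{equation}
\label{eq:Jbound}
0\le J(x,h)\le c\,|h|^{-d-\beta}\one_{\{|h|\le7\}}.
\end{equation}

Step 5: For $n\in\N$, carry out the construction with $\eps=n^{-2}\wedge(2p_0)^{-1}$, and translate $u$ and $J$ by $ne_1$. This yields $u_n$ and a correction $J(x,\cdot)$ for $x\in B_{1/2}(ne_1)$. These balls are disjoint. Put $J(x,\cdot)=0$ for all other $x$, and let $K(x,x+h)=j_0(h)+J(x,h)$.

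By \eqref{eq:Jbound}, $K$ satisfies \eqref{Kup} and \eqref{Pos} for some constant $\Lambda$. For $|h|\ge1$ it is comparable to $|h|^{-d-1}$, which gives \eqref{PJS}. The remaining assertions follow from \eqref{eq:ratio}.
\end{proof}

\subsection{Dependence on the radius}

\begin{proposition}
\label{prop:opt}
Let $d\ge1$ and $0<\alpha<\beta<2$. There are $\Lambda\ge1$ and $c>0$, depending only on $d,\alpha,\beta$, with the following property. For every $0<R\le\frac1{40}$ there exist a kernel satisfying \eqref{Kup}, \eqref{Klow} and \eqref{PJS}, a time $t_0$, and a nonnegative smooth solution to $\partial_tu=Lu$ in $\R\times B_{2R}(0)$ such that
\[
\sup_{B_R(0)}u(t_0,\cdot)>c\,\big(R^\alpha\Phi(1/R)\big)^{1+\frac d\alpha}\inf_{B_R(0)}u(t_0,\cdot).
\]
\end{proposition}

\begin{proof}
All constants in this proof depend only on $d,\alpha,\beta$. Let
\[
K(x,x+h)=|h|^{-d-\alpha}+J(h),\qquad J(h)=|h|^{-d-\beta}\,\one_{\{|h|\le1,\ h_1<-10R\}}.
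\]
The three assumptions hold uniformly in $R$. Moreover,
\[
\int J\le cR^{-\beta},\qquad b:=-\int h_1J(h)\dd h\asymp R\,\Phi(1/R).
\]
The operator $L$ generates the L\'evy process $X_s=Y_s+sbe_1+Z_s$. Here $Y$ is an isotropic $\alpha$-stable process, and $Z$ is an independent compound Poisson process with jump intensity $J$. The density $q_s$ of $Y_s$ is even and jointly continuous for $s>0$. It satisfies $q_s\le q_s(0)=cs^{-d/\alpha}$ and $q_s(x)\le cs|x|^{-d-\alpha}$ (see \cite{BlGe60}).

Let $t_0=4R/b\asymp1/\Phi(1/R)$. For $0\le F\in C_c^\infty(\R\times B_R(4Re_1))$, the function
\[
u_F(t,x)=\int_0^\infty\E F(t-s,x+X_s)\dd s
\]
is smooth and bounded, and $\partial_tu_F-Lu_F=F$. It therefore solves the homogeneous equation in $\R\times B_{2R}(0)$. If $F$ runs through an approximate identity at the point $(0,4Re_1)$, then $u_F(t_0,x)$ converges to $U(x)=\E\,q_{t_0}(x+Z_{t_0})$ for every $x$.

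Since $t_0\int J\le c$, the probability that $Z_{t_0}=0$ is bounded below. Hence $U(0)\ge t_0^{-d/\alpha}/c$. On the other hand, either $Z_{t_0}=0$ or $|Z_{t_0}|\ge10R$. Hence $U(x)\le c\,t_0R^{-d-\alpha}$ for $|x|=R/2$. The quotient of these two bounds is comparable to $(R^\alpha/t_0)^{1+d/\alpha}$. The claim follows by taking $u=u_F$ with $F$ sufficiently concentrated.
\end{proof}

\section{Appendix}

We prove the comparison principle. For solutions of type (b) we use the following standard fact \cite[Theorem II.2.42]{JaSh03}. An $L$-process started at $(t,x)$ is a semimartingale with characteristics $(0,0,\nu)$ relative to the truncation function $h\one_{\{|h|\le1\}}$, where $\nu(\mathrm ds,\mathrm dh)=K(t-s,X_{s-},X_{s-}+h)\dd h\dd s$. In particular, It\^o's formula applies, and
\begin{equation}
\label{eq:levy}
\E\sum_{s:\,X_s\ne X_{s-}}V(s,X_s)=\E\int_0^\infty\int_{\R^d}V(s,y)K(t-s,X_{s-},y)\dd y\dd s
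\end{equation}
for every predictable function $V$ which is nonnegative or for which the right-hand side converges absolutely.

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
The statement for supersolutions follows by changing the signs of $u,\psi,f$. So let $u$ be a subsolution, and put $w=u-\psi$.

Case (a): The function $W(t)=\max_{\overline B}w(t,\cdot)$ is Lipschitz continuous, and $W(t_1)\le0$. Consider a time $t\in(t_1,t_2)$ with $W(t)>0$ at which $W,\theta,\vartheta$ are differentiable and \eqref{eq:comp} holds. The maximum is attained at some $x\in B$, and $x$ is a global maximum point of $w(t,\cdot)$. Thus $\nabla w(t,x)=0$ and
\[
W'(t)=\partial_tw(t,x)\le Lw-\int wk=\int\big(w(t,y)-w(t,x)\big)(K-k)-w(t,x)\int k\le0.
\]
So $W'\le0$ almost everywhere on $\{W>0\}$. This implies $W\le0$.

Case (b): Fix $(t,x)\in(t_1,t_2]\times B$, and let $X$ and $\sigma$ be as in Definition~\ref{def:sol}. Extend $k$ by zero. For every stopping time $S\le\sigma$, It\^o's formula and the product rule give
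\[
\psi(t,x)=\E\Big[\psi(t-S,X_S)+\int_0^S(\partial_t\psi-L\psi)(t-s,X_s)\dd s\Big].
\]
Here the local martingale involved is bounded, hence a martingale. We subtract this identity from \eqref{eq:mvp} and use \eqref{eq:comp}. The result is
\begin{equation}
\label{eq:stopped}
w(t,x)\le\E\Big[w(t-S,X_S)-\int_0^Sg_s\dd s\Big],\qquad g_s:=\int_{\R^d}w(t-s,y)k(t-s,X_s,y)\dd y.
\end{equation}

We now average over stopping times in such a way that each jump stops the process with probability $k/K$. At jump times $s\le\sigma$ put $\pi_s=(k/K)(t-s,X_{s-},X_s)\in[0,1]$, with $0/0=0$. At all other times put $\pi_s=0$. By \eqref{eq:levy}, $\E\sum_s\pi_s<\infty$. Hence $Z_s=\prod_{r\le s}(1-\pi_r)$ is adapted, right-continuous and nonincreasing, and
\[
Z_s=1-\sum_{r\le s}Z_{r-}\pi_r.
\]
For $a\in(0,1)$ consider the stopping time $S_a=\sigma\wedge\inf\{s:Z_s\le a\}$. We have $S_a=\sigma$ for $a<Z_\sigma$, and $S_a=s$ for $a\in[Z_s,Z_{s-})$. The latter intervals are disjoint, have lengths $Z_{s-}\pi_s$, and cover $(Z_\sigma,1)$ up to a null set. Moreover, for $s<\sigma$ the set $\{a:S_a>s\}$ has measure $Z_s$. Taking $S=S_a$ in \eqref{eq:stopped} and integrating over $a$, we therefore obtain
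\[
w(t,x)\le\E\Big[Z_\sigma w(t-\sigma,X_\sigma)+\sum_{s\le\sigma}Z_{s-}\pi_s\,w(t-s,X_s)-\int_0^\sigma Z_sg_s\dd s\Big].
\]
By \eqref{eq:levy}, the sum and the integral have the same expectation. Finally, $t-\sigma=t_1$ or $X_\sigma\notin B$, so that $w(t-\sigma,X_\sigma)\le0$. We conclude that $w(t,x)\le0$.
\end{proof}

\end{document}
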